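# Positivity of the time constant in Boolean first-passage percolation: a proof by covering

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gouéré and Théret proved that, under Martin's integrability condition on the radii, the time constant of the Poisson Boolean model is positive exactly when $\lambda<\widehat\lambda_c$. We give a short self-contained proof, including the critical case. We cover an arbitrary path by balls centred on a lattice, extract a chain of overlapping balls by connectedness, and control all chains by one union bound. An appendix, not needed for this proof, identifies the exact condition on the radii.

## 1. Introduction

Let $d\ge2$ and $\lambda>0$, and let $\nu$ be a probability measure on $(0,\infty)$ with $\int r^d\,\nu(dr)<\infty$. Let $\Sigma$ be the union of the open balls $B(c,r)$, where $(c,r)$ ranges over a Poisson process on $\mathbb R^d\times(0,\infty)$ of intensity $\lambda\,dc\otimes\nu$. By the moment condition, almost surely every bounded set meets only finitely many of these balls.

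Paths are polygonal. The *time* $\tau(\pi)$ of a path $\pi$ is the length it travels outside $\Sigma$, and $T(x,y)$ is the infimum of the times of paths from $x$ to $y$. The *time constant* $\mu=\mu(\lambda)$ is defined by
$$
\lim_{|x|\to\infty}\frac{T(0,x)}{|x|}=\mu\qquad\text{a.s.}\tag{1}
$$
Indeed, Kingman's subadditive ergodic theorem gives a deterministic limit in each direction. It is independent of the direction by isotropy, and the convergence is uniform because $|T(0,x)-T(0,y)|\le|x-y|$.

Write $S(z,\rho)$ for the sphere of centre $z$ and radius $\rho$. Put
$$
a_\lambda(\rho)=P\big(\text{some path in }\Sigma\text{ joins }S(0,\rho)\text{ to }S(0,2\rho)\big),
\qquad
\widehat\lambda_c=\sup\Big\{\lambda:\lim_{\rho\to\infty}a_\lambda(\rho)=0\Big\}.
$$

**Theorem 1** (Gouéré–Théret [GT17])**.** *Assume*
$$
\int_0^\infty\nu([t,\infty))^{1/d}\,dt<\infty .\tag{2}
$$
*Then, for every $\lambda>0$, we have $\mu(\lambda)=0$ if and only if $\lambda\ge\widehat\lambda_c$.*

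### Previous work

Theorem 1 is the continuum analogue of a theorem of Kesten [K86]. Positivity for small $\lambda$ is implicit in Gouéré and Marchand [GM08]. Dewan and Gayet [DG20] gave a different proof of positivity, but only for radii with exponential tails.

To my knowledge, the only proof at full strength is that of [GT17]. It uses:

1. a geodesic with controlled length inside every ball;
2. a separated skeleton of that geodesic, and a discretisation of the skeleton;
3. a Peierls estimate for the number of good annuli along a skeleton;
4. a bound on the number of these annuli that one large ball can disturb;
5. an auxiliary path through the disturbing balls, with two-sided length bounds;
6. the greedy path theorem, quoted from [GM08];
7. for $\lambda=\widehat\lambda_c$, a multiscale argument based on an inequality quoted from [G08].

### What is new

The new step is to use the path only as a connected set. We cover it by balls of three kinds, which account for the places where it spends time, the annuli that are cheap to cross, and the large balls of $\Sigma$. The cover contains a chain of overlapping balls joining the endpoints, and the length of this chain is automatically at most twice the sum of its radii.

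This removes items 1–5. In place of item 6 we prove the estimate that we need (Lemma 2). The outcome is a criterion at a single scale (Proposition 3). The criterion is open in $\lambda$, which removes item 7.

Sections 2–4 are the whole proof. They use only (1) and elementary properties of Poisson processes.

Several ingredients are borrowed. Lemma 2 is a version of Martin's bound for greedy lattice animals [M02]. Its proof combines his decomposition into level sets with a first-moment bound as in [GM08]. Comparisons between passage times and greedy sums go back to [FN93] and [GM08]. The choice of $\delta$, the separation of small and large radii, and the easy implication (A) in Section 4 follow [GT17].

## 2. Weights along chains

A *chain* is a sequence $0=z_0,z_1,\dots,z_k$ of distinct sites of $\mathbb Z^d$. Its steps may have any size, and its length is $\ell=\sum_{i=1}^k|z_i-z_{i-1}|$. For nonnegative weights $W=(W_z)_{z\in\mathbb Z^d}$, set
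$$
G(W)=\sup_{\text{chains with }k\ge1}\ \frac1\ell\sum_{i=1}^kW_{z_i}.
$$
As a supremum of linear functions of $W$, the functional $G$ is subadditive and positively homogeneous.

**Lemma 2.** *Let $m\ge1$ be an integer. Suppose that the $W_z$ are identically distributed, and independent within each coset of $m\mathbb Z^d$. Then, with $C=C(d)$,*
$$
E\,G(W)\le Cm^d\int_0^\infty P(W_0>t)^{1/d}\,dt .
$$

*Proof.* Fix a coset $\Lambda$ and $t>0$. Let $X=X_{\Lambda,t}=\{z\in\Lambda:W_z>t\}$ and $p=P(W_0>t)$. Any $k$ distinct sites all belong to $X$ with probability at most $p^k$.

Let $s>0$. Deleting sites from a chain does not increase its length. So if $G(\mathbf 1_X)>s$, there is a chain with $z_1,\dots,z_k\in X$ and $k>s\ell$. For such a chain $e^{k-s\ell}\ge1$, so a union bound gives
$$
P\big(G(\mathbf 1_X)>s\big)
\le\sum_{k\ge1}\ \sum_{z_1,\dots,z_k}p^ke^{k-s\ell}
\le\sum_{k\ge1}\Big(ep\sum_{z\ne0}e^{-s|z|}\Big)^k
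\le\sum_{k\ge1}\big(C_1ps^{-d}\big)^k .
$$
Here $C_1=e\,3^dd!$. Indeed, at most $(3u)^d$ nonzero sites have norm at most $u$, so $\sum_{z\neq0}e^{-s|z|}\le\int_0^\infty(3u)^d\,se^{-su}\,du=3^dd!\,s^{-d}$.

The probability is therefore at most $\min(1,2C_1ps^{-d})$. Integrating in $s$ and using $d\ge2$, we get $E\,G(\mathbf 1_X)\le2(2C_1p)^{1/d}$.

Finally, $W=\sum_\Lambda\int_0^\infty\mathbf 1_{X_{\Lambda,t}}\,dt$, so $G(W)\le\sum_\Lambda\int_0^\infty G(\mathbf 1_{X_{\Lambda,t}})\,dt$. Take expectations. ∎

## 3. A criterion at one scale

Put
$$
I_\lambda(\rho)=\int_0^\infty\big(\lambda\,\nu([t\vee\rho,\infty))\big)^{1/d}\,dt .
$$

**Proposition 3.** *There is $\varepsilon=\varepsilon(d)>0$ such that, if $a_\lambda(\rho)<\varepsilon$ and $I_\lambda(\rho)<\varepsilon$ for some $\rho>0$, then $\mu(\lambda)>0$.*

*Proof.* Dilating $\Sigma$ and $\rho$ by the same factor changes none of $\mu$, $a_\lambda(\rho)$ and $I_\lambda(\rho)$. We may thus assume $\rho=\sqrt d$. Every point of the cube $Q_z=z+[-\frac12,\frac12)^d$ is then within distance $\rho/2$ of $z$.

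A *crossing at $z$* is a path in $\overline B(z,2\rho)$ from $S(z,\rho)$ to $S(z,2\rho)$. Let $D$ be the infimum of the times of crossings at $0$.

**Step 1: there is $\delta>0$ with $P(D<\delta)<\varepsilon$.**
Suppose that no crossing at $0$ lies in $\Sigma$, and consider the finitely many balls that meet $\overline B(0,2\rho)$. Let $U$ be the union of $\overline B(0,\rho)$ and of those balls linked to it by successive overlaps. Let $V$ be the union of the other balls and of $\mathbb R^d\setminus B(0,2\rho)$.

Then $U$ and $V$ are disjoint, and $\Sigma\subset U\cup V$. Almost surely no two of the spheres involved are tangent, so $D\ge\operatorname{dist}(U,V)>0$. Hence $P(D=0)\le a_\lambda(\rho)<\varepsilon$, and any small enough $\delta$ will do.

**Step 2: the weights.**
Call $z\in\mathbb Z^d$ *fast* if some crossing at $z$ has time less than $\delta$ after all balls centred outside $B(z,3\rho)$ have been erased. Erasing balls increases times, so a site is fast with probability less than $\varepsilon$. These events are independent within each coset of $m\mathbb Z^d$, where $m=\lceil6\rho\rceil$.

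Let $M_z$ be the largest radius among the balls centred in $Q_z$ with radius at least $\rho$, and let $M_z=0$ if there is no such ball. The $M_z$ are i.i.d., and $P(M_z>t)\le\lambda\nu([t\vee\rho,\infty))$. Set
$$
W_z=\rho\,\mathbf 1_{\{z\text{ is fast}\}}+4M_z .
$$
Applying Lemma 2 to each term gives $E\,G(W)\le C\rho m^d\varepsilon^{1/d}+4C\varepsilon$. We choose $\varepsilon=\varepsilon(d)$ so that this is less than $1/4$. Then
$$
P\big(G(W)\le1/4\big)>0.\tag{3}
$$

**Step 3: covering a path.**
Let $\pi$ be any path from $0$ to a point $x$ with $|x|>4\rho$. Call a site $z$ *costly* if $z=0$ or if $\pi$ spends time at least $\delta$ in $\overline B(z,2\rho)$. Each point of $\mathbb R^d$ lies in at most $K=(5\rho)^d$ such balls, so there are at most $1+K\tau(\pi)/\delta$ costly sites. Set
$$
R_z=W_z+\rho\,\mathbf 1_{\{z\text{ is costly}\}} .
$$

*Claim: the open balls $B(z,R_z)$, $z\in\mathbb Z^d$, cover $\pi$.*

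Let $y$ be a point of $\pi$, with $y\in Q_z$. If $z$ is fast or costly, then $R_z\ge\rho$ and $y$ is covered. Suppose that $z$ is neither.

One endpoint of $\pi$ lies outside $\overline B(z,2\rho)$. Following $\pi$ from $y$ towards that endpoint, we find a crossing at $z$. Since $z$ is not costly, this crossing has time less than $\delta$. Since $z$ is not fast, it must meet a ball $B(c,r)$ of the model centred outside $B(z,3\rho)$. Thus $3\rho\le|c-z|<2\rho+r$, and in particular $r>\rho$. If $w$ is the site with $c\in Q_w$, then
$$
|y-w|<\frac\rho2+(2\rho+r)+\frac\rho2<4r\le4M_w\le R_w .
$$
This proves the claim.

**Step 4: extracting a chain.**
The set $\pi$ is connected and the cover is open. Hence some finite sequence of successively overlapping balls of the cover leads from $B(0,R_0)$ to a ball containing $x$. The centres of a shortest such sequence form a chain $0=z_0,\dots,z_k$, with $k\ge0$. Let $\ell$ be its length and put $L=\ell+|x-z_k|$.

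Consecutive balls overlap and the $z_i$ are distinct, so
$$
|x|\le L\le2\sum_{i=0}^kR_{z_i}\le2\sum_{i=0}^kW_{z_i}+2\rho\Big(1+\frac{K\tau(\pi)}\delta\Big).\tag{4}
$$
On the event in (3), the first term on the right is at most $2W_0+L/2$. We absorb $L/2$ and take the infimum over $\pi$. On that event we obtain
$$
|x|\le4W_0+4\rho+\frac{4\rho K}{\delta}\,T(0,x)\qquad\text{whenever }|x|>4\rho .
$$
The event has positive probability and $W_0$ is finite, so (1) gives $\mu\ge\delta/(4\rho K)>0$. ∎

## 4. Proof of Theorem 1

For $\lambda'>\lambda$, the model of intensity $\lambda'$ is obtained from that of intensity $\lambda$ by adding an independent model of intensity $\lambda'-\lambda$. In particular, $\mu$ is nonincreasing. We prove two implications.

**(A)** *If $\mu(\lambda)>0$, then $a_\lambda(\rho)\to0$ as $\rho\to\infty$.*

A path in $\Sigma$ from $x\in S(0,\rho)$ to $y\in S(0,2\rho)$ forces $T(0,x)=T(0,y)$. By (1), these two quantities are $(\mu+o(1))\rho$ and $(2\mu+o(1))\rho$, uniformly in $x$ and $y$. So almost surely there is no such path once $\rho$ is large, which proves (A).

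**(B)** *If $a_\lambda(\rho)\to0$ as $\rho\to\infty$, then $\mu(\lambda')>0$ for some $\lambda'>\lambda$.*

By (2) and dominated convergence, $I_\lambda(\rho)\to0$. Fix $\rho$ with $a_\lambda(\rho)<\varepsilon$ and $I_\lambda(\rho)<\varepsilon$. The added balls can create a crossing only if one of them meets $\overline B(0,2\rho)$. Therefore
$$
a_{\lambda'}(\rho)\le a_\lambda(\rho)+(\lambda'-\lambda)\int\operatorname{vol}B(0,2\rho+r)\,\nu(dr),
\qquad
I_{\lambda'}(\rho)=(\lambda'/\lambda)^{1/d}I_\lambda(\rho).
$$
Both are less than $\varepsilon$ for $\lambda'$ close enough to $\lambda$, and Proposition 3 proves (B).

If $\lambda<\widehat\lambda_c$, then (B) applies at some intensity larger than $\lambda$, so $\mu(\lambda)>0$ by monotonicity.

Conversely, suppose that $\mu(\lambda)>0$. By (A) and (B), $\mu(\lambda')>0$ for some $\lambda'>\lambda$. Applying (A) at $\lambda'$ gives $\widehat\lambda_c\ge\lambda'>\lambda$. ∎

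## Appendix. The exact condition on the radii

Nothing in this appendix is used above. Gouéré and Théret [GT22, §1.3] leave open what happens when $\nu$ has a finite $d$-th moment but (2) fails. The covering argument answers this when combined with a recent result and a short converse. Put $\alpha=2/(d+1)$.

**Quoted result** (Baslingker, Spivak and Virág [BSV26, Theorem 1])**.** *Let $(X_z)_{z\in\mathbb Z^d}$ be i.i.d. and nonnegative. Let $N(n)$ be the largest total weight of a connected set of $n$ sites containing $0$. Then, almost surely,*
$$
\limsup_{n\to\infty}\frac{N(n)}n\le C(d)\Big(\int_0^\infty\big(t^dP(X_0>t)\big)^{\alpha}\,\frac{dt}t\Big)^{(d+1)/(2d)} .
$$

That preprint gives the details for $d=2$ and indicates the changes for $d\ge3$. We use it only in part (a) below.

**Theorem 4.** *Assume $\int r^d\,\nu(dr)<\infty$, and let $J=\int_0^\infty\big(t^d\nu([t,\infty))\big)^\alpha\,dt/t$.*

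*(a) If $J<\infty$, then $\mu(\lambda)=0$ if and only if $\lambda\ge\widehat\lambda_c$.*

*(b) If $J=\infty$, then $\mu(\lambda)=0$ for every $\lambda>0$.*

For a tail of order $t^{-d}(\log t)^{-\beta}$, the $d$-th moment is finite when $\beta>1$, the integral $J$ is finite when $\beta>(d+1)/2$, and (2) holds when $\beta>d$.

*Proof of (a).* Replace $I_\lambda(\rho)$ by $\int_0^\infty\big(\lambda t^d\nu([t\vee\rho,\infty))\big)^\alpha\,dt/t$. This quantity is also invariant under dilations, continuous in $\lambda$, and tends to $0$ as $\rho\to\infty$. So only the bound on the weights in (4) needs a new argument.

A chain of length at most $L$ lies in a connected set of $\lfloor\sqrt d\,L\rfloor+1$ sites. With $N$ defined from the weights $M_z$, this gives
$$
\sum_{i=0}^kW_{z_i}\le\rho+\rho\,G(\mathbf 1_{\rm fast})\,L+4N\big(\lfloor\sqrt d\,L\rfloor+1\big).
$$
Take $\varepsilon(d)$ small enough. By Lemma 2 and the quoted result, with positive probability the right side is at most $L/4$ for all large $L$. Since $L\ge|x|$, inequality (4) again gives $\mu\ge\delta/(4\rho K)$. Section 4 then applies as before. ∎

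*Proof of (b).* We take detours at many scales, in the spirit of the last-passage lower bounds in [GGN24] and [BSV26].

**Choice of scales.** For $j\ge0$, let *layer $j$* consist of the balls with radius in $[2^j,2^{j+1})$. Let $q_j$ be the intensity of their centres, and put $b_j=(2^{jd}q_j)^\alpha$. The moment condition gives $b_j\to0$. Since $\alpha\le1$,
$$
\sum_{i\ge0}\Big(2^{id}\sum_{j\ge i}q_j\Big)^\alpha\le\frac1{1-2^{-d\alpha}}\sum_jb_j ,
$$
so $J=\infty$ gives $\sum_jb_j=\infty$.

Keep only the indices with $0<b_j\le1$, and put $L_j=2^j/b_j$. For each $n$, finitely many indices have $L_j\in[3^n,3^{n+1})$, and the largest of them carries at least one sixth of their total $\sum b_j$. Keep only that index. Then keep only the even $n$ or only the odd $n$, so that the sum still diverges.

After relabelling, we have independent layers $k=1,2,\dots$, where layer $k$ has intensity $q_k$ and radii at least $r_k$, and
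$$
r_k\le L_k,\qquad L_{k+1}\ge3L_k,\qquad q_kL_k(r_kL_k)^{(d-1)/2}=1,\qquad\sum_k r_k/L_k=\infty .
$$

**Recursion.** Let $f_k(h)$ be the mean passage time between two points at distance $h$ when only layers $1,\dots,k$ are present. Put $\mu_k=\sup_{h\ge L_k}f_k(h)/h$, so that $\mu\le\mu_k\le1$. By subadditivity, the supremum may be restricted to $h\in[L_k,2L_k]$.

Fix such an $h$, with $k\ge2$, and take the two points to be $0$ and $he_1$. With probability at least some $\kappa=\kappa(d)>0$, layer $k$ has a centre $c=(c_1,c_\perp)$ in the cylinder
$$
|c_1-h/2|\le h/12,\qquad|c_\perp|\le\sqrt{r_kL_k}/6 .
$$
In that case $|c|+|he_1-c|\le h+r_k/15$. The distances $u$ and $v$ from $0$ and $he_1$ to the ball $B(c,r_k/12)$ then satisfy
$$
u,v\ge L_k/3\ge L_{k-1},\qquad u+v\le h-r_k/10 .
$$
Travel inside this ball is free. So, conditionally on layer $k$, the mean passage time is at most $f_{k-1}(u)+f_{k-1}(v)\le\mu_{k-1}(h-r_k/10)$. If there is no such centre, it is at most $\mu_{k-1}h$. Hence
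$$
\mu_k\le\Big(1-\frac{\kappa\,r_k}{20L_k}\Big)\mu_{k-1}.
$$
Since $\sum_k r_k/L_k=\infty$, we get $\mu_k\to0$, and so $\mu=0$. ∎
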